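\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}
\def\F{\mathcal{F}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\term}[1]{{\bf\emph{#1}}}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tilings by unions of intervals in bounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05B45, 52C22}
\keywords{tiling, signed tiling, dimension}

\begin{abstract}
A theorem of Gruslys, Leader and Tan states that every finite set $T\subset\Z$ tiles $\Z^d$ by isometric copies for some $d$. Their bound on $d$ grows with the diameter of $T$, and they conjectured that $d$ can be bounded in terms of $|T|$ alone. Cambie asked whether it can even be bounded in terms of the number of holes of $T$. In this paper, we answer both questions affirmatively. We prove that every union of $n\ge2$ intervals tiles $\Z^d$ with $d\le\exp(Cn^2\log n)$, whatever the lengths of the intervals and of the holes. Moreover, every subset of $\Z^k$ with $t\ge2$ points tiles $\Z^d$ with $d\le k\exp(C\log^2t)$. The proof starts from a single tile with rationally independent endpoints, transfers identities from it to all integer tiles by additive maps, and converts the resulting signed tilings into tilings.
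\end{abstract}

\maketitle

\section{Introduction}

A \term{tile} is a finite nonempty set $T\subset\Z^k$. For $d\ge k$, we say that \term{$T$ tiles $\Z^d$} if $\Z^d$ is a disjoint union of isometric copies of $T$. An \term{interval} is a set $[a,b)=\{a,a+1,\dots,b-1\}$, where $a<b$ are integers. A tile in $\Z$ that consists of $n$ maximal intervals has $n-1$ \term{holes}.

Chalcraft conjectured that every tile tiles $\Z^d$ for some $d$. This was proved by Gruslys, Leader and Tan~\cite{GLTan}, with a bound of the form $d\le\exp(O((k\log b)^2))$ for a tile inside a cube of side $b$. Their method was later developed into a general partition theorem for product sets by Gruslys, Leader and Tomon~\cite{GLTomon}. No single dimension serves for all tiles in $\Z$, but it was conjectured in~\cite{GLTan} that \emph{for every $t$ there is $d$ such that all tiles in $\Z$ with at most $t$ points tile $\Z^d$}.

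Dimensions that do not grow with the diameter were known for special families. Three-point tiles tile $\Z$ itself~\cite{AH}. An interval with its middle point removed tiles $\Z^4$, as shown by Metrebian~\cite{Metrebian}, and in fact $\Z^3$, as shown by Cambie~\cite{Cambie}. Cambie went on to ask \emph{whether for every $g$ there is $d$ such that all tiles in $\Z$ with at most $g$ holes tile $\Z^d$}, and observed that this would imply the conjecture above. To our knowledge both problems have remained open. We are not aware of an earlier bound even for tiles with one hole of arbitrary length.

In this paper, we settle the two problems by deducing the tilings for all unions of $n$ intervals from two identities for one irrational tile.

\subsection{Main results}
Throughout, $C$ denotes an absolute constant. Our first result answers Cambie's question.

\begin{theorem}[Tiles with boundedly many holes]\label{thm:intervals}
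Let $T\subset\Z$ be a union of $n\ge2$ intervals. Then $T$ tiles $\Z^d$ for some $d\le\exp(Cn^2\log n)$.
\end{theorem}

The approach comes from the work of de Dios Pont, Greb\'ik, Greenfeld and Madrid~\cite[Section~4]{DGGM} on translational tilings of the plane. They view the vertex coordinates of an axis-parallel tile as vectors over $\Q$, and show that a $\Q$-linear map which keeps the vertices in order takes tilings to tilings. One irrational tile thereby controls infinitely many discrete tiles of unbounded size. They use this to study the irrational tile, whereas we use it to study the discrete ones.

We take a union of $n$ real intervals whose endpoints are linearly independent over $\Q$, and call it the \term{generic tile}. Every union of $n$ integer intervals is its image under an additive map of the endpoints. In place of tilings we transfer \term{signed tilings}, in which tiles may also be subtracted. These are expressed by identities in a group ring, so that all additive maps are allowed. In Section~\ref{sec:generic} we find two such identities for the generic tile. Their length depends only on $n$. In Section~\ref{sec:specialization} we deduce that every union of $n$ intervals has a signed tiling of bounded complexity in a bounded dimension.

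It remains to remove the signs. This is done by the following general result, proved in Section~\ref{sec:signed}. A \term{coordinate copy} of $A\subseteq S$ in $S^N$ is a product of $N$ factors, of which one is $A$ and the others are singletons.

\begin{theorem}[From signed tilings to tilings]\label{thm:signed}
Let $\F$ be a family of subsets of a nonempty set $S$. Suppose that $S$ is a union of at most $2^h$ members of $\F$, where $h\ge0$ is an integer, and that
\begin{equation}\label{eq:signed}
\1_S=\sum_{i=1}^L\epsilon_i\1_{A_i},\qquad A_i\in\F,\quad \epsilon_i\in\{-1,1\}.
\end{equation}
Then $S^N$ can be partitioned into coordinate copies of members of $\F$, where $N=2(3L)^h$.
\end{theorem}

The theorem of~\cite{GLTomon} gives such a partition, for some $N$, when $S$ is finite and $\F$ contains, for some $r$, a cover of constant multiplicity $r$ and a cover with all multiplicities congruent to $1$ modulo $r$. Our identities supply only signed covers, so that theorem does not apply to them.

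Theorem~\ref{thm:intervals} already implies the conjecture of Gruslys, Leader and Tan. Theorem~\ref{thm:signed} gives it with a much better bound, and for tiles of any dimension.

\begin{theorem}[Tiles of bounded size]\label{thm:size}
Let $T\subset\Z^k$ be a tile.
\begin{itemize}
\item[(i)] If $|T|=t\ge2$, then $T$ tiles $\Z^d$ for some $d\le k\exp(C\log^2t)$.
\item[(ii)] If $T$ is a union of $n\ge2$ segments parallel to the first coordinate axis, then $T$ tiles $\Z^d$ for some $d\le k\exp(Cn^2\log n)$.
\end{itemize}
\end{theorem}

Part (i) replaces the volume $b^k$ of the surrounding cube in the bound of~\cite{GLTan} by the number of points of the tile. All the tilings we construct use only translations and permutations of the coordinates.

\begin{remark}[A lower bound]
The dimension in Theorem~\ref{thm:intervals} must be allowed to reach $(n+1)/2$. The example is essentially that of~\cite{GLTan}. For $b\ge2$, let $T$ consist of $\{0,\dots,b\}$, $\{nb,\dots,(n+1)b\}$ and the multiples of $b$ between them. It is a symmetric union of $n$ intervals and has $2b+n$ points. All its copies lie on axis-parallel lines, and two disjoint copies on the same line have disjoint convex hulls. Hence the copies in one direction cover a set of density at most $(2b+n)/((n+1)b+1)$, which tends to $2/(n+1)$ as $b\to\infty$.
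\end{remark}

\begin{remark}[Limits of the argument]
We do not know the true growth of the optimal dimension in Theorem~\ref{thm:intervals}. We also do not know whether every union of $n$ boxes in $\Z^k$, $k\ge2$, tiles in a dimension that depends only on $n$ and $k$.
\end{remark}

\section{Definitions and notation}\label{sec:definitions}

In the first two definitions, a tile $T\subset\Z$ is fixed and $V$ is a finite subset of $\Z^m\setminus\{0\}$.

{\bf Strings and packings.}
For $v\in\Z^m\setminus\{0\}$, a \term{$v$-string} is a set
$$y+Tv=\{y+\tau v:\tau\in T\},\qquad y\in\Z^m.$$
If $v$ is a standard basis vector, this is an isometric copy of $T$. A \term{$v$-packing} is a union of pairwise disjoint $v$-strings, possibly empty. A \term{$V$-string} is a $v$-string for some $v\in V$, and a \term{$V$-packing} is a $v$-packing for some $v\in V$.

{\bf Weight.}
The \term{weight} $w_V(g)$ of a function $g\colon\Z^m\to\Z$ is the least $L$ such that $g=\sum_{i=1}^L\pm\1_{A_i}$ for some $V$-packings $A_1,\dots,A_L$. It is infinite if there is no such $L$. An integer is identified with the corresponding constant function. Weight is subadditive, and is unchanged by translations and by a change of sign.

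{\bf Group rings.}
For an abelian group $G$, we write the elements of $\Z[G]$ as finite sums $f=\sum_uf_uz^u$, and put $\|f\|=\sum_u|f_u|$. Then $\|ff'\|\le\|f\|\|f'\|$. The ring $\Z[\Z^m]$ acts on functions on $\Z^m$ by $(z^ug)(y)=g(y-u)$, and
\begin{equation}\label{eq:weight}
w_V(fg)\le\|f\|\,w_V(g).
\end{equation}

{\bf Tileable sets.}
Let $\F$ be a family of subsets of a set $S$. A subset of $S^N$ is \term{$\F$-tileable} if it is a disjoint union of coordinate copies of members of $\F$. The empty set is $\F$-tileable. This property is preserved by disjoint unions, by permutations of the coordinates, and by taking the product with an arbitrary subset of a power of $S$.

\section{Signed tilings of product sets}\label{sec:signed}

The goal of this section is to prove Theorem~\ref{thm:signed}. We fix $S$, $\F$ and the identity \eqref{eq:signed}. As in~\cite{GLTomon}, we pass from two sets $A,B$ to their union by cutting a power of $A\cup B$ into cells and reserving one cell for each $A_i$. The new point is that the cells have a parity, and the negative terms of \eqref{eq:signed} can be given odd cells.

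\subsection{A matching lemma}
Call two words in $\{1,2,3\}^L$ \term{adjacent} if they differ in just one position, and differ there by $1$. For $1\le i\le L$, let $\omega^i$ be the word whose $i$th letter is $3$ if $\epsilon_i=1$ and is $2$ if $\epsilon_i=-1$, and whose other letters are all $1$.

\begin{lemma}\label{lem:matching}
Let $I\subseteq\{1,\dots,L\}$ satisfy $\sum_{i\in I}\epsilon_i=1$. Then the set $\{1,2,3\}^L\setminus\{\omega^i:i\in I\}$ can be partitioned into pairs of adjacent words.
\end{lemma}

\begin{proof}
The \term{support} of a word is the set of positions at which its letter is not $1$. First match all the words of nonempty support, by exchanging $2$ and $3$ at the first position of the support. Matched words are adjacent and have the same support.

Split $I$ into one singleton $\{i_0\}$ with $\epsilon_{i_0}=1$ and pairs $\{i,j\}$ with $\epsilon_i=1$, $\epsilon_j=-1$. For each block $J$ of this partition, let $W_J$ be the set of words whose support is a nonempty subset of $J$. The sets $W_J$ are pairwise disjoint, and each is a union of matched pairs. We keep the matching outside these sets and change it inside them.

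The set $W_{\{i_0\}}$ consists of $\omega^{i_0}$ and one other word, whose letter at $i_0$ is $2$. We match the latter with the word of empty support. For a pair $\{i,j\}$, describe the eight words of $W_{\{i,j\}}$ by their letters at $i$ and $j$. The deleted words are $\omega^i=(3,1)$ and $\omega^j=(1,2)$. The other six form the adjacent pairs
$$\{(2,1),(2,2)\},\qquad\{(1,3),(2,3)\},\qquad\{(3,2),(3,3)\}.$$
Every word that was not deleted is now matched exactly once.
\end{proof}

\begin{lemma}\label{lem:union}
Let $A,B\subseteq S$ and $U=A\cup B$. Then $S\times U^L$ is $(\F\cup\{A,B\})$-tileable.
\end{lemma}

\begin{proof}
Put $U_1=A\setminus B$, $U_2=A\cap B$ and $U_3=B\setminus A$. The cells
$$U_\omega=U_{\omega_1}\times\dots\times U_{\omega_L},\qquad\omega\in\{1,2,3\}^L,$$
some of which may be empty, partition $U^L$. Since $U_1\cup U_2=A$ and $U_2\cup U_3=B$, the union of the cells of two adjacent words is $\{A,B\}$-tileable.

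The sets $A_i\times U_{\omega^i}$, $1\le i\le L$, are pairwise disjoint and $\F$-tileable. Remove them from $S\times U^L$. Over a point $x\in S$, what remains is the union of the cells $U_\omega$ with $\omega\notin\{\omega^i:i\in I\}$, where $I=\{i:x\in A_i\}$. By \eqref{eq:signed} we have $\sum_{i\in I}\epsilon_i=1$. So Lemma~\ref{lem:matching} shows that this fiber is $\{A,B\}$-tileable.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:signed}}
For an integer $q\ge1$, call $A\subseteq S$ \term{$q$-good} if $S^q\times A^q$ is $\F$-tileable. Every member of $\F$ is $1$-good.

We claim that if $A$ and $B$ are $q$-good, then $U=A\cup B$ is $3Lq$-good. By Lemma~\ref{lem:union}, the set $S^q\times(S\times U^L)^{2q}$ is a disjoint union of sets
$$S^q\times Y_1\times\dots\times Y_{2q},$$
where each $Y_j$ is a coordinate copy of $A$, of $B$, or of a member of $\F$. If some $Y_j$ is of the last kind, the product is $\F$-tileable. Otherwise at least $q$ of the $Y_j$ are copies of the same set, say $A$. After a permutation of the coordinates, the product is then $S^q\times A^q$ times some set, and again it is $\F$-tileable. Thus $S^{3q}\times U^{2Lq}$ is $\F$-tileable. Adding further factors $S$ and $U$ proves the claim.

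By induction on $h$, every union of $2^h$ members of $\F$, with repetitions allowed, is $(3L)^h$-good. For the set $S$ itself, this is the assertion of the theorem. \qed

\section{The generic tile}\label{sec:generic}

In this section we fix $n\ge2$ and prove the two identities from which our signed tilings are obtained.

\begin{definition}[Generic tile and its boundary]
Let $\alpha_1<\beta_1<\dots<\alpha_n<\beta_n$ be real numbers that are linearly independent over $\Q$. They are the endpoints of the generic tile, and they form a basis of the group $\Gamma$ that they generate. For $\gamma\in\Gamma$ and $v\in\Z^m$, write $\gamma v=(v_1\gamma,\dots,v_m\gamma)\in\Gamma^m$. The \term{boundary in direction $v$} is
$$D_v=\sum_{i=1}^n\bigl(z^{\alpha_iv}-z^{\beta_iv}\bigr)\in\Z[\Gamma^m].$$
\end{definition}

Note that $D_0=0$. The first identity has $m=1$, and involves the total length $\theta=\sum_{i=1}^n(\beta_i-\alpha_i)$ of the tile.

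\begin{proposition}[First identity]\label{pr:first}
There are $G_1,\dots,G_n\in\Z[\Gamma]$ such that
$$n!\,(1-z^\theta)=\sum_{j=1}^nG_jD_j\qquad\text{and}\qquad\sum_{j=1}^n\|G_j\|\le n!\,n^n.$$
\end{proposition}

\begin{proof}
For $x=(x_1,\dots,x_n)$, put $p_j(x)=x_1^j+\dots+x_n^j$. We use the classical formula
\begin{equation}\label{eq:newton}
n!\,x_1\cdots x_n=\sum_{\sigma\in S_n}\sgn(\sigma)\prod_{c}p_{|c|}(x),
\end{equation}
where $c$ runs over the cycles of $\sigma$. To verify it, expand the product as the sum of $x_{f(1)}\cdots x_{f(n)}$ over the maps $f$ from $\{1,\dots,n\}$ to itself with $f\circ\sigma=f$. For a fixed $f$, the signs of these $\sigma$ sum to $1$ if $f$ is bijective and to $0$ otherwise.

Apply \eqref{eq:newton} to $x_i=z^{\alpha_i}$ and to $y_i=z^{\beta_i}$, and subtract. For each $\sigma$, the difference of the two products telescopes into at most $n$ terms. Each term is some $p_j(x)-p_j(y)=D_j$, with $1\le j\le n$, multiplied by at most $n-1$ power sums of norm $n$. Hence
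$$n!\,\bigl(z^{\alpha_1+\dots+\alpha_n}-z^{\beta_1+\dots+\beta_n}\bigr)$$
is a combination of $D_1,\dots,D_n$ whose coefficients have total norm at most $n!\cdot n\cdot n^{n-1}$. It remains to multiply by $z^{-(\alpha_1+\dots+\alpha_n)}$.
\end{proof}

The second identity has no factor $n!$, at the cost of using several dimensions. It places a product of difference operators in the ideal generated by the $D_v$, much as in the work of Kari and Szabados~\cite{KS}. It will be important that every difference spans one prescribed interval of the tile.

Fix $s\in\{1,\dots,n\}$, and divide the endpoints into those on the left and those on the right of the $s$th interval:
$$E=\{\alpha_1,\beta_1,\dots,\beta_{s-1},\alpha_s\},\qquad E'=\{\beta_s,\alpha_{s+1},\dots,\alpha_n,\beta_n\}.$$
Let $m=|E||E'|$. Since $|E|+|E'|=2n$, we have $m\le n^2$. We index the standard basis vectors $e_\kappa$ of $\Z^m$ by the pairs $\kappa=(\gamma,\gamma')\in E\times E'$.

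\begin{proposition}[Second identity]\label{pr:second}
There are $H_v\in\Z[\Gamma^m]$, $v\in\{0,1\}^m\setminus\{0\}$, such that
$$\prod_{\kappa=(\gamma,\gamma')}\bigl(1-z^{(\gamma'-\gamma)e_\kappa}\bigr)=\sum_vH_vD_v\qquad\text{and}\qquad\sum_v\|H_v\|\le4^m.$$
\end{proposition}

\begin{proof}
The left side is a monomial times
$$\Delta=\prod_{\kappa=(\gamma,\gamma')}\bigl(z^{\gamma e_\kappa}-z^{\gamma'e_\kappa}\bigr),$$
so it is enough to treat $\Delta$. Introduce a variable $X_\kappa$ for each $\kappa=(\gamma,\gamma')$, and write the corresponding factor of $\Delta$ as $\lambda_\kappa+\mu_\kappa$, where
$$\lambda_\kappa=z^{\gamma e_\kappa}-X_\kappa,\qquad\mu_\kappa=X_\kappa-z^{\gamma'e_\kappa}.$$
Expanding the product gives an identity of polynomials over $\Z[\Gamma^m]$:
$$\Delta=\sum_{K\subseteq E\times E'}M_K(X),\qquad M_K=\prod_{\kappa\in K}\lambda_\kappa\prod_{\kappa\notin K}\mu_\kappa.$$
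For an endpoint $\eta\in E\cup E'$, let $\chi_\eta$ be the point with coordinates $X_\kappa=z^{\eta e_\kappa}$. If $\kappa=(\gamma,\gamma')$, then $\lambda_\kappa$ vanishes at $\chi_\gamma$ and $\mu_\kappa$ vanishes at $\chi_{\gamma'}$.

Let $H$ be the sum of those $M_K$ for which $K$ is disjoint from $\{\gamma\}\times E'$ for some $\gamma\in E$. Such an $M_K$ contains $\mu_{(\gamma,\gamma')}$ for every $\gamma'\in E'$, so it vanishes at $\chi_\eta$ for all $\eta\in E'$. Any other $M_K$ contains, for every $\gamma\in E$, some factor $\lambda_{(\gamma,\gamma')}$, so it vanishes at $\chi_\eta$ for all $\eta\in E$. Therefore
$$H(\chi_\eta)=\begin{cases}\Delta,&\eta\in E,\\0,&\eta\in E'.\end{cases}$$

The polynomial $H$ has degree at most one in each variable, so $H=\sum_{v\in\{0,1\}^m}H_vX^v$. It is a sum of at most $2^m$ products of $m$ binomials, so $\sum_v\|H_v\|\le4^m$. The value of $X^v$ at $\chi_\eta$ is $z^{\eta v}$. Since $E$ contains $s$ of the $\alpha_i$ and $s-1$ of the $\beta_i$, we obtain
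$$\sum_vH_vD_v=\sum_{i=1}^n\bigl(H(\chi_{\alpha_i})-H(\chi_{\beta_i})\bigr)=s\Delta-(s-1)\Delta=\Delta.$$
The term $v=0$ can be dropped, as $D_0=0$.
\end{proof}

\section{Signed tilings by unions of intervals}\label{sec:specialization}

In this section we fix $n\ge2$ and a tile
$$T=[a_1,b_1)\cup\dots\cup[a_n,b_n),\qquad a_1<b_1<\dots<a_n<b_n.$$
Let $t=|T|$, let $[a_s,b_s)$ be a longest interval of $T$, and put $\ell=b_s-a_s$. Our aim is the following.

\begin{theorem}[Signed tilings of bounded weight]\label{thm:bounded}
There are $m'\ge1$ and a set $V\subset\Z^{m'}\setminus\{0\}$ with $|V|\le2^{n^2}+n$ such that $w_V(1)\le\exp(Cn^2)$ and $\Z^{m'}$ is a union of $2n^2$ $V$-packings.
\end{theorem}

The proof has three steps.
\begin{itemize}
\item The first identity shows that the constant $n!$ has bounded weight.
\item The second identity gives a function of bounded weight that is congruent to $1$ modulo $n!$.
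\item A product of the two gives the constant $1$.
\end{itemize}

\subsection{Transfer from the generic tile}
As the endpoints of the generic tile form a basis of $\Gamma$, there is an additive map $\varphi\colon\Gamma\to\Z$ with $\varphi(\alpha_i)=a_i$ and $\varphi(\beta_i)=b_i$ for all $i$. For every $m$ it induces a ring homomorphism $\Z[\Gamma^m]\to\Z[\Z^m]$, also denoted by $\varphi$, which does not increase norms. We have
$$\varphi(D_v)=\sum_{i=1}^n\bigl(z^{a_iv}-z^{b_iv}\bigr)=(1-z^v)\sum_{\tau\in T}z^{\tau v}.$$
Consequently, for $v\ne0$ and any $\Psi\colon\Z^m\to\Z$,
\begin{equation}\label{eq:jumps}
\varphi(D_v)\Psi=\sum_{y\in\Z^m}\bigl(\Psi(y)-\Psi(y-v)\bigr)\1_{y+Tv},
\end{equation}
where the sum is finite at each point. Thus $\varphi(D_v)\Psi$ is a signed sum of $v$-strings, placed at the jumps of $\Psi$. The next lemma will divide these strings into few packings.

\begin{lemma}\label{lem:coloring}
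Let $P\ge\ell$ and $j\ge1$ be integers. Then $\Z$ can be colored with $2jn^2$ colors so that
$$(u-u')P\notin j(T-T)$$
whenever $u\ne u'$ have the same color. Here $j(T-T)=\{j(\tau-\tau'):\tau,\tau'\in T\}$.
\end{lemma}

\begin{proof}
The set $T-T$ is a union of $n^2$ intervals of diameter less than $2\ell$. After dilation by $j$, each has diameter less than $2jP$, and so contains at most $2j$ multiples of $P$. Hence the symmetric set $\{u:uP\in j(T-T)\}$ has at most $2jn^2$ elements, one of which is $0$. Each integer therefore has fewer than $2jn^2$ others whose color it must avoid, and we can color greedily along an enumeration of $\Z$.
\end{proof}

\subsection{A multiple of the constant function}

\begin{lemma}\label{lem:factorial}
For $V_2=\{1,\dots,n\}\subset\Z$, we have $w_{V_2}(n!)\le2n^{n+4}\,n!$.
\end{lemma}

\begin{proof}
Let $\Psi(y)=\lfloor y/t\rfloor$, so that $(1-z^t)\Psi=1$. Since $\varphi(\theta)=t$, Proposition~\ref{pr:first} gives
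$$n!=\sum_{j=1}^n\varphi(G_j)\varphi(D_j)\Psi.$$
The jump $\Psi(y)-\Psi(y-j)$ is the number of $i\in\{0,\dots,j-1\}$ with $y\in i+t\Z$. So, by \eqref{eq:jumps},
$$\varphi(D_j)\Psi=\sum_{i=0}^{j-1}\sum_{u\in\Z}\1_{i+ut+Tj}.$$
Apply Lemma~\ref{lem:coloring} with $P=t$. For fixed $i$, the strings whose indices $u$ have the same color are pairwise disjoint. Hence $w_{V_2}(\varphi(D_j)\Psi)\le j\cdot2jn^2\le2n^4$. The lemma follows from \eqref{eq:weight} and the bound on $\sum_j\|G_j\|$.
\end{proof}

\subsection{The constant function modulo $r$}
We use Proposition~\ref{pr:second} with the index $s$ of the longest interval, and keep the notation $E$, $E'$, $m$ and $e_\kappa$ introduced there.

\begin{lemma}\label{lem:modular}
Let $V_1=\{0,1\}^m\setminus\{0\}$. For every integer $r\ge2$ there is $g\colon\Z^m\to\Z$ such that $g\equiv1\pmod r$ and $w_{V_1}(g)\le4^{m+1}rmn^2$.
\end{lemma}

\begin{proof}
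For $\kappa=(\gamma,\gamma')\in E\times E'$, put $P_\kappa=\varphi(\gamma')-\varphi(\gamma)$. Since $\varphi(\gamma)\le a_s$ and $\varphi(\gamma')\ge b_s$, we have $P_\kappa\ge\ell$. Define
$$f=\prod_\kappa\bigl(1-z^{P_\kappa e_\kappa}\bigr),\qquad\Phi(y)=\prod_\kappa\lfloor y_\kappa/P_\kappa\rfloor.$$
Each factor of $f$ turns the corresponding factor of $\Phi$ into $1$, so $f\Phi=1$. Let $\Psi(y)\in\{0,\dots,r-1\}$ be the residue of $\Phi(y)$ modulo $r$, and let $g=f\Psi$. Then $g\equiv1\pmod r$, and Proposition~\ref{pr:second} gives
$$g=\sum_{v\in V_1}\varphi(H_v)\varphi(D_v)\Psi.$$
By \eqref{eq:weight}, it suffices to show that $w_{V_1}(\varphi(D_v)\Psi)\le4rmn^2$ for each $v\in V_1$.

Put $\nu(y)=\Psi(y)-\Psi(y-v)$, so that $|\nu|<r$. If $\nu(y)\ne0$, then there is $\kappa$ with $v_\kappa=1$ and $y_\kappa\in P_\kappa\Z$. Choose one such $\kappa$. Label $y$ by this $\kappa$, together with the color of $y_\kappa/P_\kappa$ given by Lemma~\ref{lem:coloring} for $P=P_\kappa$ and $j=1$. At most $2mn^2$ labels are used.

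Suppose that distinct points $y,y'$ have the same label and that their $v$-strings meet. Then $y-y'=\delta v$ for some nonzero $\delta\in T-T$. As $v_\kappa=1$, we get $y_\kappa-y'_\kappa=\delta$, contrary to the choice of the coloring. So the $v$-strings based at points with the same label are pairwise disjoint.

Finally, write
$$\nu=\sum_{i=1}^{r-1}\bigl(\1_{\{\nu\ge i\}}-\1_{\{\nu\le-i\}}\bigr)$$
and split each level set according to the labels. By \eqref{eq:jumps}, this expresses $\varphi(D_v)\Psi$ as a signed sum of at most $2r\cdot2mn^2$ $v$-packings.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounded}}
The last step applies to any tile in $\Z$.

\begin{lemma}\label{lem:product}
Let $V_1\subset\Z^{m_1}\setminus\{0\}$ and $V_2\subset\Z^{m_2}\setminus\{0\}$ be finite, and let $r\ge2$. Suppose that $g\colon\Z^{m_1}\to\Z$ satisfies $g\equiv1\pmod r$ and $w_{V_1}(g)\le L_1$, and that $w_{V_2}(r)\le L_2$, where $L_1,L_2$ are integers. Then, for $V=(V_1\times\{0\})\cup(\{0\}\times V_2)$,
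$$w_V(1)\le L_1+2(L_1+1)L_2.$$
\end{lemma}

\begin{proof}
The function $f=(g-1)/r$ is integer-valued, and $|f|\le L_1+1$. Using its level sets, we write it as a signed sum of at most $2(L_1+1)$ indicator functions of subsets of $\Z^{m_1}$. For $(x,y)\in\Z^{m_1}\times\Z^{m_2}$ we have $1=g(x)-f(x)\cdot r$. Expand $g$ into $V_1$-packings, $f$ into indicator functions, and $r$, as a function of $y$, into $V_2$-packings. The product of a packing with an arbitrary subset of the other factor is a $V$-packing, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Apply Lemma~\ref{lem:product} with $r=n!$ and the sets $V_1$ and $V_2$ from Lemmas~\ref{lem:modular} and~\ref{lem:factorial}. Then $m'=m+1$. As $m\le n^2$, we have $|V|\le2^{n^2}+n$ and $w_V(1)\le\exp(Cn^2)$.

The translates $u\ell+T$, $u\in\Z$, cover $\Z$, because $T$ contains an interval with $\ell$ points. Lemma~\ref{lem:coloring}, with $P=\ell$ and $j=1$, divides them into $2n^2$ packings in the direction $1\in V_2$. The products of $\Z^m$ with these packings are $V$-packings that cover $\Z^{m'}$.
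\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Straightening the strings}
Strings in arbitrary directions become isometric copies once each direction is given a coordinate of its own.

\begin{proposition}\label{pr:tiling}
Let $T\subset\Z$ be a tile and let $V\subset\Z^m\setminus\{0\}$ be finite. Suppose that $w_V(1)\le L$ and that $\Z^m$ is a union of at most $2^h$ $V$-packings. Then, for some $d\le2(3L)^h|V|$, the lattice $\Z^d$ can be partitioned into strings in the directions of its standard basis vectors.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:signed} to $S=\Z^m$ and the family of all $V$-packings. For some $N\le2(3L)^h$, we obtain a partition of $S^N=\Z^{mN}$ into strings whose directions belong to a list $v_1,\dots,v_d$, where $d=N|V|$.

Let $\pi\colon\Z^d\to\Z^{mN}$ be the additive map with $\pi(e_i)=v_i$. The preimages of the strings partition $\Z^d$. Since $v_i\ne0$, the points $y+\tau v_i$, $\tau\in T$, are distinct, and therefore
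$$\pi^{-1}(y+Tv_i)=\bigsqcup_{\tau\in T}\bigl(\pi^{-1}(y)+\tau e_i\bigr)=\bigsqcup_{x\in\pi^{-1}(y)}(x+Te_i).$$
So every preimage is a disjoint union of strings of the required kind.
\end{proof}

\subsection{Tiles with boundedly many holes}

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
An interval tiles $\Z$, and the claimed bound increases with $n$. We may thus assume that $T$ has exactly $n\ge2$ maximal intervals. By Theorem~\ref{thm:bounded}, Proposition~\ref{pr:tiling} applies with
$$L\le\exp(Cn^2),\qquad h=\lceil\log_2(2n^2)\rceil,\qquad|V|\le2^{n^2}+n.$$
It gives a tiling of $\Z^d$ with $\log d=O(n^2\log n)$.
\end{proof}

\subsection{Tiles of bounded size}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
We first prove (i) for $k=1$. We may assume that $\min T=0$, and we put $b=\max T$. A translate of $T$ meets at most $t^2-t$ other translates. By greedy coloring, the family of all translates splits into $t^2$ packings. They cover every integer exactly $t$ times, so $w_{\{1\}}(t)\le t^2$.

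Next, there is $\nu\colon\Z\to\{0,\dots,t-1\}$ such that
$$g(x):=\sum_{\tau\in T}\nu(x-\tau)\equiv1\pmod t\qquad\text{for all }x\in\Z.$$
Indeed, set $\nu=0$ on $[0,b)$. The congruences for $x=b,b+1,\dots$ determine $\nu(x)$ in turn, and those for $x=b-1,b-2,\dots$ determine $\nu(x-b)$ in turn. Splitting the level sets of $\nu$ by color shows that $w_{\{1\}}(g)\le t^3$.

By Lemma~\ref{lem:product}, the standard basis $V$ of $\Z^2$ satisfies $w_V(1)\le t^3+2(t^3+1)t^2$. Moreover, $\Z^2$ is a union of $t^2$ $V$-packings. Proposition~\ref{pr:tiling}, with $h=\lceil2\log_2t\rceil$, gives a tiling of $\Z^d$ with $\log d=O(\log^2t)$.

Now let $T\subset\Z^k$. For a large integer $M$, the map
$$\rho(x)=x_1+Mx_2+\dots+M^{k-1}x_k$$
is injective on $T$. The tile $T'=\rho(T)\subset\Z$ has $t$ points in case (i), and is a union of $n$ intervals in case (ii). By the argument above, or by the proof of Theorem~\ref{thm:intervals}, $\Z^d$ is partitioned into sets $y+T'e_i$, where $d$ satisfies the respective bound for $k=1$.

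Let $\pi\colon(\Z^k)^d\to\Z^d$ apply $\rho$ to each block of coordinates, and let $\iota_i\colon\Z^k\to(\Z^k)^d$ be the inclusion of the $i$th block. Since $\rho$ is injective on $T$,
$$\pi^{-1}(y+T'e_i)=\bigsqcup_{x\in\pi^{-1}(y)}\bigl(x+\iota_i(T)\bigr).$$
Hence $T$ tiles $\Z^{kd}$, which proves both parts.
\end{proof}

\end{document}
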